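\documentclass[10pt]{article}
\title{An adjacent Ramsey theorem beyond $\Pi^1_1$-comprehension\\ and its phase transition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage[english]{babel}
\usepackage{amsmath, amssymb}
\usepackage{parskip}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\N}{\mathbb{N}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\IS}{\mathrm{I}\Sigma_1}
\newcommand{\ACA}{\mathrm{ACA}_0}
\newcommand{\ATR}{\mathrm{ATR}_0}
\newcommand{\PCA}{\Pi^1_1\text{-}\mathrm{CA}_0}
\newcommand{\AR}{\mathrm{AR}}
\newcommand{\SAR}{\mathrm{SAR}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tow}{\mathrm{tow}}
\newcommand{\OneCon}{1\text{-}\mathrm{Con}}
\newcommand{\eop}{\begin{flushright} $\Box$ \end{flushright}}

\begin{document}
\maketitle
\begin{abstract}
We give a finite variant of Friedman's adjacent Ramsey theorem which is equivalent to the $1$-consistency of $\PCA$, and we determine its phase transition. The method also yields a model theoretic proof that Friedman's theorem is independent of $\PA$.
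\end{abstract}

Weiermann's programme of phase transitions asks how far a growth condition in an unprovable theorem can be weakened before the theorem becomes provable. For the Paris--Harrington, Kanamori--McAloon and adjacent Ramsey theorems the answers are in \cite{weiermann,CLW,pelupessy}. Pelupessy \cite{pelupessy} treats the three together and suggests that thresholds are always found by inverting the bounds for constant parameters. He also records the open problem of proving the independence of the adjacent Ramsey theorem by a model construction.

These three theorems lie at the level of $\PA$. Here we show that the same conclusion, two adjacent objects with one colour, can carry impredicative strength. We introduce the \emph{steady adjacent Ramsey theorem} and prove that it is related to $\PCA$ as the Paris--Harrington theorem is related to $\PA$. Every fixed dimension is provable, the fixed dimensions together give all $\Pi^0_2$ theorems of $\PCA$, and the full statement is equivalent to its $1$-consistency. The threshold lies at the roots of $\log^*$. The proof builds a model directly and uses no ordinal analysis. A part of it solves the problem from \cite{pelupessy}. It follows as well that $\PCA$ cannot prove that the shift graph has infinite Borel chromatic number.

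Finite statements beyond $\PA$ have a long history. Friedman, McAloon and Simpson \cite{FMS} gave a partition principle for $\ATR$, and Shelah \cite{shelah} gave a combinatorial principle for $\PCA$. Friedman's tree theorem with gap condition and the graph minor theorem are unprovable in $\PCA$ \cite{simpsontrees,FRS}, and the propositions of \cite{friedman98} need large cardinals. We know of no earlier phase transition for a Ramsey-like theorem at the level of $\PCA$.

Section~\ref{section:statements} states the theorems. Section~\ref{section:lower} contains the model construction and the unprovability results, and Section~\ref{section:upper} the provability results. Section~\ref{section:observations} draws consequences for the shift graph.

\section{Two adjacent Ramsey theorems}\label{section:statements}
\subsection{Adjacent Ramsey}
The following theorem is due to Friedman \cite{friedman2010}. Its independence of $\PA$ is proved by means of ordinals in \cite{friedman2010,FP}. Tuples are compared coordinatewise.
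\begin{theorem}[$\AR$]
For all $d,r$ there is $R$ such that every $C\colon\{0,\dots,R\}^d\to\N^r$ with $\max C(x)\leq\max x+1$ admits $x_1<\dots<x_{d+1}\leq R$ with $C(x_1,\dots,x_d)\leq C(x_2,\dots,x_{d+1})$.
\end{theorem}
\begin{theorem}\label{thm:ARcut}
Let $M\models\IS$ and let $m\in M$ be nonstandard. Suppose that in $M$ the number $R$ witnesses $\AR$ for $d=m+2$ and $r=2(4^{m+1}+m)$. Then $M$ has an initial segment $I\models\PA$ with $m\in I$ and $R\notin I$.
\end{theorem}
If $R$ is the least witness, then $I$ contains $d$ and $r$ but no witness. So $I\models\PA+\neg\AR$.

\subsection{Steady adjacent Ramsey}
A colouring of tuples can be evaluated along a sequence in rounds, where in each round every entry looks at its right neighbour. We will let an entry look arbitrarily far to the right, but limit the number of times that it revises its answer.

\begin{definition}
A \emph{word} is a nonempty finite sequence of natural numbers, its \emph{letters}. A \emph{rule} is a function $F$ from words to $\N$ with $F(w)\leq\max w$. It is \emph{$f$-steady} if for every word $a_0\dots a_p$ the sequence
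\[
F(a_0),\ F(a_0a_1),\ \dots,\ F(a_0\dots a_p)
\]
changes its value at most $f(a_0)$ times.
\end{definition}
\begin{definition}
An \emph{$F$-derivative} of $a_0\dots a_p$ is a nonempty initial segment of the word
\[
F(a_0\dots a_p)\ F(a_1\dots a_p)\ \dots\ F(a_p).
\]
A \emph{run} of $F_1,\dots,F_d$ on $[m,R]$ is a sequence of words $w_0,\dots,w_d$ in which $w_0$ is strictly increasing with letters in $[m,R]$ and each $w_j$ is an $F_j$-derivative of $w_{j-1}$.
\end{definition}
\begin{theorem}[$\SAR_f$]\label{thm:SAR}
For all $d,r,m\geq1$ there is $R$ with the following property. For all $f$-steady rules $F_1,\dots,F_d$ and every $C\colon\N\to r$ there is a run on $[m,R]$ whose last word begins with two letters of the same colour.
\end{theorem}
The passage to initial segments is needed. Without it one rule could mark the last letter, and the next could return the parity of the distance to the mark.

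We call $(F_1,\dots,F_d,C)$ a \emph{system}. It is \emph{bad} on $[m,R]$ if it has no run as in the theorem. We write $\SAR^d_f$ for the statement with fixed dimension $d$, and $\SAR^d_f(r,m)$ for the least $R$.

A rule need only be specified on a set of words closed under nonempty initial segments. On any other word we use the longest initial segment in that set, or the value $0$ if there is none. This preserves steadiness. Runs on $[m,R]$ involve only words with at most $R$ letters, all at most $R$. Hence $\SAR_f$ is a $\Pi^0_2$ sentence for elementary $f$.

Let $\OneCon(T)$ state that every $\Sigma^0_1$ sentence provable in $T$ is true.
\begin{theorem}\label{thm:independence}
~{}
\begin{enumerate}
\item $\PCA\vdash\SAR^d_\id$ for every $d$.
\item Every $\Pi^0_2$ theorem of $\PCA$ is provable in $\IS+\SAR^d_\id$ for some $d$.
\item $\PA\vdash\SAR_\id\leftrightarrow\OneCon(\PCA)$. In particular $\PCA\nvdash\SAR_\id$.
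\end{enumerate}
\end{theorem}

\subsection{Phase transition results}
Let $\tow(0)=1$ and $\tow(n+1)=2^{\tow(n)}$, and let $\log^*x$ be the largest $n$ with $\tow(n)\leq x$. Binary logarithms and roots are rounded down, and $\log0=\log^*0=0$. Let $B$ be a strictly increasing function with elementary graph, and let $B^{-1}(x)$ be the least $c\geq1$ with $B(c)\geq x$. Put
\[
f_c(x)=\sqrt[c]{\log^*x},\qquad f_B(x)=\sqrt[B^{-1}(x)]{\log^*x}.
\]
\begin{theorem}\label{thm:transition}
~{}
\begin{enumerate}
\item $\PCA\nvdash\SAR_{f_c}$ for every $c\geq1$.
\item $\PCA\nvdash\SAR_{f_B}$ if no provably total function of $\PCA$ eventually bounds $B$.
\item $\IS\vdash\SAR_{\log\log^*}$.
\item $\PCA\vdash\SAR_{f_B}$ if $\PCA$ proves that $B$ is total.
\end{enumerate}
\end{theorem}
For the Hardy functions $B=H_\alpha$, $\alpha\leq\psi_0(\Omega_\omega)$, the known classification of the provably total functions (see \cite{buchholz}) turns this into
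\[
\PCA\vdash\SAR_{f_B}\quad\Leftrightarrow\quad\alpha<\psi_0(\Omega_\omega).
\]
Section~\ref{section:lower} proves Theorem~\ref{thm:ARcut}, item (2) and the forward implication in item (3) of Theorem~\ref{thm:independence}, and items (1) and (2) of Theorem~\ref{thm:transition}. The remaining parts and Theorem~\ref{thm:SAR} are proved in Section~\ref{section:upper}.

\section{Lower bounds}\label{section:lower}
We use the indicator method of Kirby and Paris \cite{KP}. Every position of a word will hold finite guesses at the sets of the intended model. A long monochromatic word does not give indiscernibles, but we can colour so that it forces the guesses to converge. Convergence in turn forces the original letters to dominate the functions of the model. Then a search for descending sequences can be confined to those bounded by the letters, and a steady rule can carry out that search.

Testing well-foundedness against a fast growing sequence is an idea from the theory of the infinite Ramsey theorems, see \cite{solovay} and \cite[Section VI.6]{simpson}. All finite constructions below are primitive recursive, and Lemmas~\ref{lemma:shift}--\ref{lemma:long} are proved in $\IS$.

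\subsection{Compression}
It is convenient to have tuples as letters. For a tuple $a$ let the \emph{norm} $\|a\|$ be its largest coordinate.
\begin{definition}
A \emph{tuple system of size $d$} consists of $d$ rules for words with letters in $\N^d$ and a colouring $C\colon\N^d\to d$. The rules must satisfy $\|F(a_0\dots a_p)\|\leq\max_k\|a_k\|$ and change at most $\|a_0\|$ times along $a_0\dots a_p$. Runs and badness are defined as before, with a letter $x$ of $w_0$ read as $(x,0,\dots,0)$. We write $R\to(d,m)$ if no tuple system of size $d$ is bad on $[m,R]$.
\end{definition}
A bad system with fewer rules, coordinates or colours can be padded to a bad system of size $d$, using zero coordinates and rules that return the first letter.

The next lemma is the classical colouring of finite shift graphs \cite{EH,CV}.
\begin{lemma}\label{lemma:shift}
For $n\geq1$ there is a colouring $\chi_n$ of the increasing $n$-tuples below $\tow(n)$ with colours $0,\dots,7$ such that $\chi_n(x_0,\dots,x_{n-1})\neq\chi_n(x_1,\dots,x_n)$ whenever $x_0<\dots<x_n<\tow(n)$.
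\end{lemma}
\emph{Proof:} In a sequence whose adjacent entries differ, replace each adjacent pair $a,a'$ by $2l+b$. Here $l$ is the first binary place at which $a$ and $a'$ differ, and $b$ is the digit of $a$ at that place. Adjacent entries of the new sequence differ again. For $i\geq2$, entries below $4\,\tow(i)$ become entries below $2\,\tow(i-1)+4\leq4\,\tow(i-1)$. Apply this step $n-1$ times.
\eop

We now reduce tuple systems to $f_c$-steady systems. The plan is that of \cite{pelupessy}: compress the given system, and use a separate construction where the compressing function is constant.
\begin{lemma}\label{lemma:compression}
There is a primitive recursive $h$ with the following property. If $c,d,m\geq1$ and some tuple system of size $d$ is bad on $[m,R]$, then some $f_c$-steady system with $d+c+2$ rules and $9\cdot2^{c+1}d$ colours is bad on $[h(c,d,m),R]$.
\end{lemma}
\emph{Proof:} Let $(F_1,\dots,F_d,C)$ be the bad system. Put $D=d+c+2$, $s=d+c+3$ and $E(v)=\tow(v^c)$. Choose $v_*\geq\max(m,8,3^c)$ such that $2^u\geq D(u+1)^s$ for all $u\geq v_*$, and let $h=E(v_*+1)$. The \emph{level} of $x\geq h$ is the $v\geq v_*$ with $E(v+1)\leq x<E(v+2)$.

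We first describe $D$ rules whose values are $s$-tuples. Such a tuple consists of a \emph{tag} and a \emph{content}. The tag holds a level, a number $\gamma\leq8$ and $c+1$ bits. The content is an element of $\N^d$.

The first rule acts on increasing words $x_0x_1\dots$ with $x_0\geq h$. Let $v$ be the level of $x_0$ and let $n=(v+2)^c$, so $n\leq v^{c+1}$. The rule returns level $v$, zero bits and content $(v,0,\dots,0)$. It puts $\gamma=\chi_n(x_0,\dots,x_{n-1})$ if these $n$ letters exist and all have level $v$, and $\gamma=8$ otherwise. It changes at most once. In the resulting word an interval of equal tags of level $v$ has length at most $v^{c+1}$: the length is $1$ if $\gamma<8$, and less than $n$ if $\gamma=8$.

Next there is one rule for each of $i=c,c-1,\dots,0$. Let $v$ be the level of the first letter, and let $\lambda$ be the number of consecutive letters after it with the same tag. The rule copies the first letter and writes the parity of $\min(\lfloor\lambda/v^i\rfloor,v)$ into the next unused bit. It changes at most $v$ times. Along an interval of equal tags $\lambda$ decreases in steps of one. So if such intervals had length at most $v^{i+1}$ before, they have length at most $v^i$ afterwards. After these rules adjacent tags are distinct.

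The last $d$ rules keep the tag of the first letter. The $j$th of them takes the longest initial segment on which the levels strictly increase, applies $F_j$ to its contents, and returns the result as the new content.

Colour a tuple by $\gamma$, the bits and the $C$-colour of its content. Consider a run on $[h,R]$ whose last word has at least two letters. If the first two have the same level, their colours differ because their tags do. Otherwise consider the last $d+1$ words of the run, each cut down to its longest initial segment with strictly increasing levels. Their contents form a run of $F_1,\dots,F_d$ on $[m,R]$, so the colours differ by badness.

It remains to replace tuples by numbers. For $u\geq v_*$ the interval $[E(u),E(u+1))$ has at least $2^u\geq D(u+1)^s$ elements. So we can give each $s$-tuple of norm $u$ a \emph{$j$-code} in this interval for $j=1,\dots,D$, such that all codes are distinct and, within the interval, all $(j+1)$-codes lie below all $j$-codes. Let the $j$th rule return $j$-codes and, for $j>1$, read $(j-1)$-codes.

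The first rule then returns a number below $E(v+1)\leq x_0$. Any later rule returns a tuple whose norm is at most that of some input letter, so its code is below the code of that letter. A later rule also changes at most $u$ times, where $u$ is the norm of the first tuple, and $f_c$ is at least $u$ on the codes of that tuple. Thus we have $D$ rules which are $f_c$-steady.
\eop

\subsection{Long monochromatic words}
\begin{definition}
A word $a_0\dots a_p$ of tuples is \emph{$i$-long} if the recursion $k_0=0$, $k_{l+1}=k_l+\|a_{k_l}\|$ gives $k_0,\dots,k_i\leq p$.
\end{definition}
\begin{lemma}\label{lemma:long}
Let $m\geq1$ and $R\to(d,m)$. Take a tuple system with at most $d-2$ rules, $d-2$ coordinates and $d/4$ colours, in whose runs the first coordinate at each position is never altered. Then it has a run on $[m,R]$ whose last word is monochromatic and $m$-long.
\end{lemma}
\emph{Proof:} All letters in runs have norm at least $m$. We add two rules. Each copies the first letter and writes one bit into a new coordinate, which does not affect the norm.

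The first writes the parity of $\eta(w)$, the largest $i\leq m$ such that $w$ has a monochromatic $i$-long initial segment. For the second, let $\lambda(w)$ count the consecutive letters after $a_0$ which agree with $a_0$ in colour and in the first new bit. This rule writes the parity of $\min(\lambda(w),\|a_0\|)$. Both rules change at most $\|a_0\|$ times. Add the two bits to the colour.

As $R\to(d,m)$, there is a run in which positions $0$ and $1$ end with the same extended colour. Let $\eta_k$ and $\lambda_k$ be the values computed at position $k$. We have $\lambda_0=\lambda_1+1$. Since the second bits agree, $\lambda_k>\|a_k\|$ for some $k\in\{0,1\}$. So the original colour and the first bit are constant on $[k,k']$, where $k'=k+\|a_k\|$. The former gives $\eta_k=\min(m,\eta_{k'}+1)$, and the latter then gives $\eta_k=m$. Discard the two added rounds, delete the first $k$ letters of every word, and shorten the last word.
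\eop

\subsection{The rules}\label{section:rules}
Consider the language with $<$, ternary relations for addition and multiplication, and unary predicates $A_0,A_1,\dots$. A formula is \emph{local} if each of its quantifiers is bounded by one of its free variables. Fix a primitive recursive list $\theta_0(u,v),\theta_1(u,v),\dots$ of local formulas such that $\theta_j$ mentions only predicates $A_i$ with $i<j$, and every local formula in $u,v$ occurs both with an even and with an odd index.

Given $n$, we define a tuple system with one rule for each $j<n$ and one final rule. Each rule copies the first letter and writes into coordinates that were not used before. We say what it writes at position $k$ of a word $a_0a_1\dots$ that occurs in a run. This will depend only on the word $a_ka_{k+1}\dots$, as it must.

Let $x_k$ be the first coordinate of $a_k$ and $y_k=\log x_k$. Rule $j$ writes a set $G_j(k)\subseteq[0,y_k)$, coded by a number below $x_k$. Once the relevant sets are written, and provided that position $k+1$ exists, put
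\[
e_i(k)=\min\bigl(\{y_k\}\cup(G_i(k)\mathbin{\triangle}G_i(k+1))\bigr),\qquad
t_j(k)=\min\bigl(y_k,e_0(k),\dots,e_{j-1}(k)\bigr).
\]
Let $\theta_j^k$ be $\theta_j$ with each $A_i$ interpreted as $G_i(k)$.

\textbf{Even $j$.} If $k$ is the last position then $G_j(k)=\emptyset$. Otherwise
\[
G_j(k)=\{u<t_j(k):\theta_j^k(u,v)\text{ for some }v<t_j(k)\}.
\]
This rule changes at most once.

\textbf{Odd $j$.} For each position $p\geq k$ other than the last, let $D_j(k,p)$ be the least set $D\subseteq[0,t_j(p))$ that contains every $u<t_j(p)$ for which
\begin{equation}\label{eq:generate}
k+u^3\leq p,\qquad x_{k+u^3}<t_j(p),\qquad\forall v\leq x_{k+u^3}\,\bigl(\theta_j^p(u,v)\to v\in D\bigr).
\end{equation}
Put
\[
G_j(k)=[0,y_k)\setminus\bigcup_pD_j(k,p).
\]
The rule also writes $\ell_j(k)$, the least $\ell$ such that the positions $p<k+\ell$ already give this value of $G_j(k)$. Note that $\ell\leq x_{k+\ell}$, so the bound on norms is respected. When the word is extended, the output changes only if $G_j(k)$ loses an element. This happens at most $y_k$ times.

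\textbf{The final rule.} This rule writes the truth values of
\begin{equation}\label{eq:bits}
\|a_k\|\leq\|a_{k+1}\|,\qquad y_k<y_{k+1},\qquad e_j(k)<e_j(k+1),\qquad e_j(k)\in G_j(k)
\end{equation}
for all $j<n$, or zeros if position $k+2$ does not exist. It changes at most once. These bits are the colour of the letter.

The system has $n+1$ rules, at most $4n+3$ coordinates and $4^{n+1}$ colours. Lemma~\ref{lemma:long} applies to it when $d\geq4^{n+2}$.

\subsection{The model}
Let $M\models\IS$ and let $m,n\in M$ be nonstandard. Fix in $M$ a run of this system on $[m,R]$ whose last word $a_0a_1\dots$ is monochromatic and $m$-long. With $k_l$ as in the definition of long words, put
\[
I=\{k\in M:k\leq k_l\text{ for some standard }l\}.
\]
Then $I$ is closed under successor and its elements are positions of every word of the run. Also $R\notin I$, and $m\in I$ because $m\leq x_0\leq k_1$. Each statement in \eqref{eq:bits} has the same truth value for all $k\in I$.

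\begin{lemma}\label{lemma:convergence}
The segment $I$ is closed under $k\mapsto k+\|a_k\|$, $k\mapsto x_k$ and $k\mapsto2^k$. The functions $y_k$ and $e_j(k)$ of $k$ are strictly increasing on $I$.
\end{lemma}
\emph{Proof:} The norms are positive, so they cannot decrease $\|a_0\|$ times in a row. Hence they are nondecreasing on $I$, and $k\leq k_l$ implies $x_k\leq k+\|a_k\|\leq k_{l+1}$. From $x_{x_0}\geq2x_0$ we see that $y_k$ is not constant on $I$. So it is strictly increasing, and $2^k\leq x_k$.

Suppose that $e_j$ is not strictly increasing on $I$. Then it is nonincreasing. For $k\geq1$ we get $e_j(k)\leq y_0<y_k$, so $e_j(k)$ lies in exactly one of $G_j(k)$ and $G_j(k+1)$. The last bit in \eqref{eq:bits} is constant, hence $e_j(k+1)\neq e_j(k)$. So $e_j$ strictly decreases from position $1$ on. This is impossible, as $y_0+2\in I$.
\eop

In particular $e_j(k)\geq k$, and for $k\leq k'$ in $I$ the sets $G_j(k)$ and $G_j(k')$ agree below $e_j(k)$. For standard $j$ we therefore have a set $A_j\subseteq I$ with
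\begin{equation}\label{eq:limit}
A_j\cap[0,e_j(k))=G_j(k)\cap[0,e_j(k))\qquad(k\in I).
\end{equation}
Let $\mathfrak A=(I,<,+,\cdot,A_0,A_1,\dots)$, and let $\mathcal S$ be the family of sets definable in $\mathfrak A$ with parameters. On $I$ the function $t_j$ is increasing and $t_j(k)\geq k$. For $u,v<t_j(k)$, locality shows that $\theta_j^k(u,v)$ holds exactly if $\mathfrak A\models\theta_j(u,v)$. For even $j$, \eqref{eq:limit} now gives in $\mathfrak A$:
\begin{equation}\label{eq:projection}
u\in A_j\quad\Leftrightarrow\quad\exists v\,\theta_j(u,v)\quad\Leftrightarrow\quad\exists v<x_{u+1}\,\theta_j(u,v).
\end{equation}

We use the pairing $\langle a,b\rangle=(a+b)^2+a$, with $\langle z\rangle=z$ and longer tuples nested to the left. The equation $u=\langle a,b\rangle$ can be expressed with quantifiers bounded by $u$.

\begin{lemma}\label{lemma:arithmetic}
~{}
\begin{enumerate}
\item For every formula $\varphi(\bar z)$ there is a local $\psi(u)$ with $\mathfrak A\models\forall\bar z\,(\varphi(\bar z)\leftrightarrow\psi(\langle\bar z\rangle))$.
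\item If $Y\in\mathcal S$ and $t\in I$, then $Y\cap[0,t)$ is coded in $M$. Moreover $(I,\mathcal S)\models\ACA$.
\item For every function $g\colon I\to I$ in $\mathcal S$ there is $k\in I$ with $g(u)\leq x_{k+u^3}$ for all $u\in I$.
\end{enumerate}
\end{lemma}
\emph{Proof:} (1) We use induction on $\varphi$. Atomic formulas and connectives are immediate. Suppose that $\psi$ works for $\varphi(\bar z,z)$. Choose an even $j$ such that $\theta_j(u,v)$ expresses
\[
\psi(v)\wedge\exists z\leq v\ (v=\langle u,z\rangle).
\]
By \eqref{eq:projection}, $\exists z\,\varphi(\bar z,z)$ is equivalent to $\langle\bar z\rangle\in A_j$.

(2) By (1) and \eqref{eq:limit}, membership in $Y\cap[0,t)$ can be evaluated in $M$ from finitely many sets $G_i(k)$, for one large $k\in I$. So this set is coded, and every nonempty member of $\mathcal S$ has a least element. Arithmetical comprehension holds by the definition of $\mathcal S$.

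(3) Let $\varphi(b,u,z)$ define $g(u)=z$ with parameter $b$, and choose $j$ for $\exists z\,\varphi$ as in (1). The only $v$ with $\theta_j(\langle b,u\rangle,v)$ is $\langle b,u,g(u)\rangle$. So \eqref{eq:projection} gives $g(u)<x_{\langle b,u\rangle+1}$. Finally $\langle b,u\rangle+1\leq2b^2+2u^2+b+1\leq(2b^2+b+2)+u^3$.
\eop

For a binary relation $\rho$, call a set $Y$ \emph{$\rho$-serial} if for each $u\in Y$ there is $v\in Y$ with $\rho(u,v)$.
\begin{lemma}\label{lemma:serial}
For odd standard $j$, the set $A_j$ is the largest $\theta_j$-serial member of $\mathcal S$.
\end{lemma}
\emph{Proof:} For $p\in I$ we may replace $\theta_j^p$ by $\theta_j$ in \eqref{eq:generate}. That condition then becomes weaker when $k$ decreases or $p$ increases. Hence
\begin{equation}\label{eq:monotone}
D_j(k',p)\subseteq D_j(k,p')\qquad\text{for }k\leq k'\leq p\leq p'\text{ in }I.
\end{equation}

We first show that $A_j$ is serial. Let $u\in A_j$ and $k=u+1$, so that $u\in G_j(k)$. Put
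\[
b=x_{k+u^3},\qquad k'=b+1,\qquad p=k'+\ell_j(k').
\]
These numbers lie in $I$ by Lemma~\ref{lemma:convergence}, since $\ell_j(k')$ is a coordinate of $a_{k'}$. Also $k+u^3\leq b<p\leq t_j(p)$. Suppose that no $v\leq b$ with $\theta_j(u,v)$ is in $A_j$. Every such $v$ is below $e_j(k')\leq y_{k'}$, and by \eqref{eq:limit} it is not in $G_j(k')$. By the definition of $\ell_j(k')$ and \eqref{eq:monotone}, it lies in $D_j(k,p)$. Then \eqref{eq:generate} puts $u$ into $D_j(k,p)$, which contradicts $u\in G_j(k)$.

Now let $Y\in\mathcal S$ be serial. For $u\in Y$ let $g(u)$ be the least $v\in Y$ with $\theta_j(u,v)$, and let $g(u)=0$ elsewhere. By Lemma~\ref{lemma:arithmetic}(3), all sufficiently large $k\in I$ satisfy $g(u)\leq x_{k+u^3}$ for every $u\in I$. Fix such a $k$ and let $p\geq k$ be in $I$. The set $D=[0,t_j(p))\setminus Y$ is coded in $M$. No $u\in Y$ satisfies \eqref{eq:generate} for this $D$, as $v=g(u)$ shows. So $D_j(k,p)\subseteq D$ by minimality.

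Since $k+\ell_j(k)\in I$, the positions $p\in I$ suffice to determine $G_j(k)$. Hence $Y\cap[0,y_k)\subseteq G_j(k)$ for all large $k\in I$, and $Y\subseteq A_j$ by \eqref{eq:limit}.
\eop

\begin{lemma}\label{lemma:model}
$(I,\mathcal S)\models\PCA$.
\end{lemma}
\emph{Proof:} Let $\rho\in\mathcal S$ be a binary relation. Choose a local $\psi$ and a parameter $z$ with $\rho(a,b)\Leftrightarrow\psi(\langle z,a,b\rangle)$. Choose an odd $j$ such that $\theta_j(u,v)$ expresses
\[
\psi(u)\wedge\exists z',a,b\leq u\ \exists b'\leq v\ \bigl(u=\langle z',a,b\rangle\wedge v=\langle z',b,b'\rangle\bigr).
\]
The set $W=\{a:\exists b\ \langle z,a,b\rangle\in A_j\}$ is $\rho$-serial. If $Y\in\mathcal S$ is $\rho$-serial, then $\{\langle z,a,b\rangle:a,b\in Y,\ \rho(a,b)\}$ is $\theta_j$-serial, so $Y\subseteq W$. Thus $W$ is the largest $\rho$-serial member of $\mathcal S$.

Given a sequence of trees $(T_i)_{i\in I}$ in $\mathcal S$, let $\rho$ relate $(i,\sigma)$ to $(i,\tau)$ when $\tau\in T_i$ is an immediate extension of $\sigma$. By $\ACA$, the tree $T_i$ has a path in $\mathcal S$ exactly if $(i,\emptyset)\in W$. So the set of these $i$ is in $\mathcal S$. This is equivalent to $\Pi^1_1$-comprehension \cite[Lemma VI.1.1]{simpson}.
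\eop

\begin{theorem}\label{thm:indicator}
Let $M\models\IS$, let $d,m\in M$ be nonstandard and suppose that $M\models R\to(d,m)$. Then $M$ has an initial segment $I$ with $m\in I$ and $R\notin I$ which is the first order part of a model of $\PCA$.
\end{theorem}
\emph{Proof:} Choose a nonstandard $n$ with $4^{n+2}\leq d$, and apply Lemmas~\ref{lemma:long} and~\ref{lemma:model}.
\eop

\emph{Proof of Theorem~\ref{thm:independence}(2):} Let $\varphi$ be bounded, and suppose that $\forall x\exists y\,\varphi(x,y)$ is provable in no $\IS+\SAR^d_\id$. By Lemma~\ref{lemma:compression} with $c=1$, the theory $\IS+\SAR^{d+3}_\id$ proves that for every $m$ there is $R$ with $R\to(d,m)$. By compactness some $M\models\IS$ has nonstandard $d,m$, an element $R$ with $R\to(d,m)$, and an element $a\leq m$ with $\forall y\,\neg\varphi(a,y)$. The sentence then fails in the model given by Theorem~\ref{thm:indicator}.
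\eop

\begin{corollary}\label{cor:onecon}
$\PA\vdash\SAR_{f_c}\to\OneCon(\PCA)$ for every $c\geq1$.
\end{corollary}
\emph{Proof:} Put $T=\IS+\SAR_{f_c}$. Every $\Sigma^0_1$ theorem $\sigma$ of $\PCA$ is provable in $T$. Otherwise take a nonstandard model of $T+\neg\sigma$. By Lemma~\ref{lemma:compression} and Theorem~\ref{thm:indicator} it has an initial segment which satisfies $\sigma$, and this is impossible.

This argument can be carried out in $\ACA$. The completeness theorem supplies $M$ with its satisfaction relation, and $I$ and the sequence $(A_j)$ are arithmetical in it. The translation in Lemma~\ref{lemma:arithmetic}(1) is primitive recursive, so it supplies the satisfaction relation of $\mathfrak A$ and a code for $\mathcal S$. Since $\PCA$ is finitely axiomatisable, cut elimination reduces soundness for $(I,\mathcal S)$ to formulas of fixed complexity.

As $\ACA$ is conservative over $\PA$, we get $\PA\vdash\OneCon(T)\to\OneCon(\PCA)$. Finally $T$ is a finitely axiomatisable subtheory of $\PA+\SAR_{f_c}$, so the latter proves $\OneCon(T)$ \cite{KL}.
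\eop

Since $f_c\leq\id$, this gives the forward implication in Theorem~\ref{thm:independence}(3). With G\"odel's second incompleteness theorem it gives Theorem~\ref{thm:transition}(1).

\subsection{Adjacent Ramsey}
For Friedman's theorem only the even rules are needed. We replace Lemma~\ref{lemma:long} by a variant of the familiar labelling by longest monochromatic paths. See \cite{pelupessy2} for related equivalences.

\emph{Proof of Theorem~\ref{thm:ARcut}:} Take the system of Section~\ref{section:rules} with $n=m$, but let the odd rules write only $\emptyset$ and $0$. Then $\|a_k\|=x_k$. If no word is shortened, the colour at position $k$ depends only on the \emph{window} $x_k,\dots,x_{k+d}$, provided that this window exists. This colours the increasing $(d+1)$-tuples from $[m,R]$. Give the tuples with first entry $x<m$ a separate colour for each $x$. There are now $r/2$ colours.

A \emph{path} of colour $i$ is a sequence $x_0<\dots<x_{p+d-1}\leq R$, with $p\geq0$, whose $p$ windows all have colour $i$. It \emph{reaches} $(j,a)$ if, starting from $a\leq p$, the map $k\mapsto k+x_k+1$ can be applied $j$ times without exceeding $p$. It then also reaches $(j,a')$ for all $a'\leq a$.

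Suppose that no path reaches $(m,0)$. For an increasing $d$-tuple $z=(z_1,\dots,z_d)$ let $C_i(z)$ be the lexicographically largest $(j,a)$ with $a\leq z_1$ that is reached by a path of colour $i$ beginning with $z$. We have $j<m$. If $z_1<m$ then $p\leq1$, so $j\leq1$. Hence the concatenation $C(z)\in\N^r$ of these pairs satisfies $\max C(z)\leq\max z+1$. Let $C$ be zero on all other tuples.

Let $z_1<\dots<z_{d+1}$ have colour $i$, and let $C_i(z_2,\dots,z_{d+1})=(j,a)$. Prefixing $z_1$ to a witnessing path gives a path that reaches $(j,a+1)$. If $a+1>z_1$, that path reaches $(j+1,0)$. In both cases $C_i(z_1,\dots,z_d)$ is lexicographically larger than $(j,a)$. So $C$ contradicts the choice of $R$.

Thus some path reaches $(m,0)$. It has at least two windows, so $x_0\geq m$. Apply the rules to it and cut the last word after position $p-1$. This word is monochromatic and $m$-long. Lemmas~\ref{lemma:convergence} and~\ref{lemma:arithmetic} do not depend on what the odd rules write, so $I\models\PA$.
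\eop

\subsection{Sharpening}
The argument follows the pattern of the sharpening lemmas in \cite{pelupessy}.

\emph{Proof of Theorem~\ref{thm:transition}(2):} Suppose that $\PCA\vdash\SAR_{f_B}$. Then
\[
g(c)=\SAR^{2c+2}_{f_B}\bigl(9\cdot2^{c+1}c,\ h(c,c,c)\bigr)
\]
is provably total, so $g(c)\leq B(c)$ for infinitely many $c$. For these $c$ we have $f_c\leq f_B$ on $[0,g(c)]$, and Lemma~\ref{lemma:compression} gives $g(c)\to(c,c)$. In a nonstandard model of true arithmetic this holds for a nonstandard $c$. Theorem~\ref{thm:indicator} gives a model of $\PCA$ on an initial segment which contains $c$ but not $g(c)$. This contradicts the provable totality of $g$.
\eop

\section{Upper bounds}\label{section:upper}
For an infinite $X\subseteq\N$ let $X^-=X\setminus\{\min X\}$. We use the arithmetical Ramsey theorem: for each arithmetical $\varphi(X)$, with parameters, $\PCA$ proves that there is an infinite set on whose infinite subsets $\varphi$ has constant truth value \cite[Section VI.6]{simpson}.

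\begin{lemma}\label{lemma:truth}
For every $d$, the theory $\PCA$ proves that $\SAR^d_f$ holds for all $f$.
\end{lemma}
\emph{Proof:} Suppose that for some $r,m$ and every $R$ there is a bad system on $[m,R]$. Each $F_j(w)$ and each $C(a)$ has finitely many possible values. By K\H{o}nig's lemma one $f$-steady system is bad on all intervals $[m,R]$.

For infinite $X$ let $u^0$ be its increasing enumeration, and define infinite words $u^1,\dots,u^d$ by
\[
u^j_k=\lim_{p\to\infty}F_j(u^{j-1}_k\dots u^{j-1}_p).
\]
The limits exist by steadiness. The function $\Phi(X)=C(u^d_0)$ is arithmetical, and $\Phi(X^-)=C(u^d_1)$.

Take an infinite subset of $[m,\infty)$ that is homogeneous for the property $\Phi(X)\leq\Phi(X^-)$. Along its tails $\Phi$ is monotone and bounded, so some tail $X$ has $\Phi(X)=\Phi(X^-)$. Let $w_d=u^d_0u^d_1$. For $j=d,\dots,1$ let $w_{j-1}$ be an initial segment of $u^{j-1}$ that is long enough for all limits in $w_j$ to be attained. This run contradicts badness.
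\eop

This proves Theorem~\ref{thm:SAR} and Theorem~\ref{thm:independence}(1). The proofs are primitive recursive in $d$, verifiably in $\PA$. So $\OneCon(\PCA)$ implies $\SAR_\id$, which completes Theorem~\ref{thm:independence}.

For the transition we need a bound for constant parameter functions $k$.
\begin{lemma}\label{lemma:constant}
There is a constant $K$ such that $\IS$ proves: if $k\geq\max(d,r,m,K)$ then
\[
\SAR^d_k(r,m)\leq\tow(k^{2d+1}).
\]
\end{lemma}
\emph{Proof:} Fix a $k$-steady system. Put $L_j=2(k+1)^{d-j}$ and $L=L_0$. An increasing word $z$ of length $L$ and lengths $L\geq n_0\geq\dots\geq n_d\geq1$ determine a run, in which $w_0$ is an initial segment of $z$ and $w_j$ has length $n_j$. The \emph{type} of $z$ lists, for every choice of lengths, the colour of the first letter of $w_d$ and the places at which each $F_j$ changes along $w_{j-1}$. There are at most $q=(r2^{dL})^{L^{d+1}}$ types.

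By \cite{ER}, the Ramsey number for $L$-sets, $q$ colours and homogeneous sets of size $3L$ is at most an exponential tower of height $L$ with entries at most $(3Lq)^L$. Since $d,r,m\leq L$, this number plus $m$ is at most $\tow(K'L)$ for an absolute constant $K'$. For $k\geq2K'$ we have $K'L\leq k^{2d+1}$. So there are $x_0<\dots<x_{3L-1}$ in $[m,\tow(k^{2d+1})]$ such that the words $z^i=x_i\dots x_{i+L-1}$, $i\leq2L$, all have the same type.

By induction on $j\leq d$ we find $n_0\geq\dots\geq n_{j-1}\geq L_j$ and numbers $b^j_0,b^j_1,\dots$ such that, for every $i\leq2L_j$, the run from $z^i$ with lengths $n_0,\dots,n_{j-1},L_j$ has
\[
w_j=b^j_i\dots b^j_{i+L_j-1}.
\]
For $j=0$ take $b^0_i=x_i$. Given the claim for $j<d$, the rule $F_{j+1}$ changes at the same places along all these words, and there are at most $k$ such places. As $L_j=(k+1)L_{j+1}$, there are $L_{j+1}$ consecutive lengths between which no change occurs. Let $n_j$ be the largest of them, and put $b^{j+1}_i=F_{j+1}(b^j_i\dots b^j_{i+n_j-1})$ for $i\leq2L_j$. If $i\leq2L_{j+1}$ and $l<L_{j+1}$, then $i+l\leq2L_j$ and
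\[
F_{j+1}(b^j_{i+l}\dots b^j_{i+n_j-1})=b^{j+1}_{i+l}.
\]
This is the claim for $j+1$.

For $j=d$ the run from $z^0$ ends in $b^d_0b^d_1$, and the run from $z^1$ with the same lengths ends in $b^d_1b^d_2$. The types agree, so $C(b^d_0)=C(b^d_1)$.
\eop

\emph{Proof of Theorem~\ref{thm:transition}(3) and (4):} Given $d,r,m$, put $c=2d+1$. By Lemma~\ref{lemma:constant} it suffices to find $k\geq\max(d,r,m,K)$ such that the parameter function is at most $k$ on $[0,\tow(k^c)]$. For $\log\log^*$ any such $k$ with $\log(k^c)\leq k$ will do. For $f_B$ take in addition $k\geq B(1),\dots,B(c)$. If $x\leq k$ then $f_B(x)\leq k$. If $k<x\leq\tow(k^c)$ then $B^{-1}(x)>c$, so $f_B(x)\leq f_c(x)\leq k$.
\eop

\section{Some observations on the shift graph}\label{section:observations}
The shift graph joins each infinite $X\subseteq\N$ to $X^-$. Kechris, Solecki and Todor\v{c}evi\'c \cite{KST} deduced from the Galvin--Prikry theorem that it has no proper Borel colouring with finitely many colours. Freund \cite{freund} showed that the case of three colours implies $\ACA^+$ for continuous colourings and $\ATR$ for $\Delta^0_2$ colourings.
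\begin{corollary}
$\PCA$ does not prove that the shift graph has infinite Borel chromatic number.
\end{corollary}
\emph{Proof:} In $\PCA$ the function $\Phi$ from Lemma~\ref{lemma:truth} has a Borel code uniformly in $d$. The proof of that lemma only needs one $X\subseteq[m,\infty)$ with $\Phi(X)=\Phi(X^-)$. So the statement implies $\SAR_\id$.
\eop

Suzuki and Yokoyama \cite{SY} axiomatised the $\Pi^1_2$ consequences of $\PCA$ by reflection principles and by relativised forms of Ramsey's theorem and of determinacy. Our construction shows that a single monochromatic edge suffices.
\begin{theorem}
Over $\ACA$, the $\Pi^1_2$ consequences of $\PCA$ are axiomatised by the following scheme: if an arithmetical formula, with parameters, defines a colouring $\Phi$ of the infinite sets with finitely many colours, then $\Phi(X)=\Phi(X^-)$ for some $X$.
\end{theorem}
\emph{Proof:} Each instance is $\Pi^1_2$, and is provable in $\PCA$ as in Lemma~\ref{lemma:truth}.

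The scheme implies that $\Phi$ is constant on all tails of some $X$. Otherwise every $X$ has a least $k$ such that its $k$th and $(k+1)$st tails differ in colour. Pairing $\Phi(X)$ with the parity of this $k$ would give a proper colouring.

Now let $\varphi$ be arithmetical, and suppose that $\ACA$, the scheme and $\forall Y\,\neg\varphi(Z,Y)$ are jointly consistent. Admit $Z$ as a further predicate in local formulas. Apply the rules of Section~\ref{section:rules} to infinite sets $X$ of positive numbers by taking limits, as in Lemma~\ref{lemma:truth}. For standard $j$, the last three statements in \eqref{eq:bits} are arithmetical in $Z$ and the $k$th tail of $X$. By the previous paragraph and compactness, there is a model $(M,\mathcal X)$ of our theory with one $X\in\mathcal X$ for which these truth values are independent of $k$, for all standard $j$.

The proofs of Lemmas~\ref{lemma:convergence}--\ref{lemma:model} apply with $I=M$, where the closure conditions are trivial. They give $(M,\mathcal S)\models\PCA$ with $Z\in\mathcal S$. All members of $\mathcal S$ are arithmetical in $X$ and $Z$, so $\mathcal S\subseteq\mathcal X$. Hence $\PCA\nvdash\forall Z\exists Y\,\varphi(Z,Y)$.
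\eop

\end{document}
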